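\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Complete intersections on generic hypersurfaces]{Complete intersections of every codimension on generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the generic hypersurface of degree $d$ in $\PP^n$ contains a complete intersection of type $(a_1,\ldots,a_l)$. We prove that a parameter count gives the answer, with at most finitely many exceptions among all tuples $(n,d,a_1,\ldots,a_l)$. With the same exceptions, we find the dimension of the locus of hypersurfaces containing such a complete intersection. The proof degenerates an ideal of generic forms to a monomial ideal with few extra syzygies, and shows that these do not survive deformation.
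\end{abstract}

\maketitle

\section{Introduction}

All forms in this paper have complex coefficients. Writing a form $F$ as a sum of products of a prescribed shape amounts to finding a subvariety of a prescribed kind on the hypersurface $F=0$. Carlini, Guardo and Van Tuyl \cite{CGV} studied the presentations that correspond to star configurations. Their problem is modeled on an older one, which goes back to Noether, Severi and Lefschetz and was posed in the following generality by Carlini, Chiantini and Geramita \cite{CCG1}.

\begin{problem}\label{question}
For which tuples $(n,d,a_1,\ldots,a_l)$ with $1\le l\le n$ can the generic form $F$ of degree $d$ in $n+1$ variables be written as
\begin{equation}\label{expression}
F=F_1G_1+\cdots+F_lG_l,\qquad \deg F_i=a_i\,?
\end{equation}
Equivalently, when does the generic hypersurface of degree $d$ in $\PP^n$ contain a complete intersection of type $(a_1,\ldots,a_l)$?
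\end{problem}

An equation of degree greater than $d$ can be dropped, one of degree $d$ makes the question trivial, and $F_i$ can be exchanged with $G_i$. So we assume $1\le a_i\le d/2$. Quadrics are classical, so we also assume $d\ge3$.

There is a natural guess. Let $h$ be the Hilbert function of the complete intersection, that is,
\[\sum_t h(t)z^t=\frac{(1-z^{a_1})\cdots(1-z^{a_l})}{(1-z)^{n+1}},\]
and let $m$ be the number of indices with $a_i=d/2$. The complete intersection depends on $\sum h(a_i)$ parameters and imposes $h(d)$ conditions on $F$. On the indices with $a_i=d/2$, the substitution $F_i\mapsto F_i+\sum c_{ij}G_j$ with $(c_{ij})$ skew-symmetric does not change \eqref{expression}. This leads to the number
\[\chi=h(d)-\sum_{i=1}^l h(a_i)+\binom m2 .\]
We show that the guess is right.

\begin{thm}\label{main}
Consider all tuples $(n,d,a_1,\ldots,a_l)$ with $d\ge3$, $1\le l\le n$ and $1\le a_i\le d/2$. With at most finitely many exceptions, the following statements hold.
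\begin{enumerate}
\item The generic hypersurface of degree $d$ in $\PP^n$ contains a complete intersection of type $(a_1,\ldots,a_l)$ if and only if $\chi\le0$.
\item The hypersurfaces of degree $d$ containing such a complete intersection form a locus of codimension $\max\{\chi,0\}$.
\end{enumerate}
\end{thm}

The exceptional set is finite in total, and not only for each $n$. Thus there are absolute constants $d_0$ and $n_0$ such that the theorem holds for every type as soon as $d\ge d_0$ or $n\ge n_0$. We know of no exception, but we do not prove that there is none. The constants are effective; the values that our proof gives are enormous, and we have not computed them.

For linear spaces, Theorem \ref{main} is the classical criterion for a Fano scheme to be nonempty; see \cite{DM,HL}. Szab\'o \cite{Sz} studied complete intersections of positive dimension on general hypersurfaces of large degree, and estimated the codimension in (2). Question \ref{question} was answered in \cite{CCG1} for $2l\le n+2$, and in \cite{CCG2} for points in $\PP^3$ when $d$ is large with respect to the type. The closure of the locus in (2) is a join of varieties of reducible forms. When the $a_i$ are equal it is a secant variety, whose dimension is given in \cite[Theorem 1.2]{CGGHMNS} for $2l\le n+2$ and in a few other cases.

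The bound $2l\le n+2$ comes from Fr\"oberg's conjecture \cite{Fr}. Indeed, $\chi$ is the coefficient of $z^d$ in
\[(1-z)^{-n-1}\prod_i(1-z^{a_i})(1-z^{d-a_i}),\]
the series attached by that conjecture to $2l$ generic forms, and for general $n$ the conjecture is known only for at most $n+2$ forms \cite{St,Wa}. The recent results of \cite{BDL} concern forms of one degree, below the degree of the first Koszul syzygy. Here we need up to $2n$ forms of unequal degrees, and $d$ may be far above that degree.

Our method is to put each pair $F_i,G_i$ in two variables, one of which is shared by all the pairs. The resulting ideal has an explicit initial ideal. It has too many syzygies, but only a few too many. On the other hand, a coefficient of a syzygy of \emph{generic} forms must annihilate the quotient ring up to degree $d$, and a count of monomials shows that this would need more extra syzygies than are available. Specializing to powers of linear forms is a familiar device; through fat points, \cite{Ch,BDP} treat a neighboring range of degrees in this way. We do not use those results.

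Here is the plan. Section 2 translates the question into algebra, divides it into three cases, and explains the link with star configurations. Section 3 contains two lemmas of linear algebra. Section 4 settles the case of bounded degree. The monomial model is built in Section 5, and Sections 6--8 use it to settle the main case. Section 9 treats the remaining sets of points.

\section{Complete intersections and generic ideals}

The differential of the map $(F_i,G_i)_i\mapsto\sum F_iG_i$ has image $(F_1,G_1,\ldots,F_l,G_l)_d$, and generic $F_i$ form a regular sequence. So the codimension in Theorem \ref{main}(2) is the codimension of this vector space for generic forms \cite[Corollary 3.3 and Lemma 4.1]{CCG1}, and (2) implies (1).

We first remove the linear equations. Suppose that $k$ of the $F_i$ are linear, and put $r=l-k$. From now on
\[2\le a_1\le\cdots\le a_r\le d/2\]
are the other degrees. Working modulo the linear forms, we are in a polynomial ring
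\[S=\CC[x,u_1,\ldots,u_r,y_1,\ldots,y_{c-1}],\qquad c=n+1-l\ge1,\]
in $N=r+c$ variables. For a regular sequence $F_1,\ldots,F_r$ of degrees $a_1,\ldots,a_r$ let $R=S/(F_1,\ldots,F_r)$. This ring is Cohen--Macaulay of dimension $c$ with Hilbert function $h$, and $h(1)=N$. Put
\[\chi_0=h(d)-\sum_{p=1}^r h(a_p)+\binom m2,\qquad\text{so that}\quad\chi=\chi_0-kN.\]

\begin{problem}[Algebraic Question]\label{algebraQ}
Let $F_p$, $G_p$ and $H_j$ be generic forms of degrees $a_p$, $d-a_p$ and $d-1$. Is it true for every $k\ge0$ that
\begin{equation}\label{goal}
\dim\big(R/(G_1,\ldots,G_r,H_1,\ldots,H_k)\big)_d=\max\{\chi_0-kN,0\}\,?
\end{equation}
\end{problem}

Write $G=(G_1,\ldots,G_r)$, and call $G_p$ a \emph{middle form} if $a_p=d/2$. A \emph{syzygy} of $G$ will mean, unless another degree is named, a tuple $(f_p)\in\bigoplus R_{a_p}$ with $\sum f_pG_p=0$. It is \emph{trivial} if $f_p=\sum_qc_{pq}G_q$, where $(c_{pq})$ is a constant skew-symmetric matrix supported on the indices of the middle forms.

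\begin{defn}
The family $G$, or a subfamily of it, is \textbf{free} if its middle forms are linearly independent in $R$ and all its syzygies are trivial.
\end{defn}

Generic middle forms are independent, since $h(d/2)\ge N>m$. The trivial syzygies then form a space of dimension $\binom m2$. Hence the inequality $\ge$ always holds in \eqref{goal}, and by semicontinuity \emph{one example giving equality is enough}. Likewise, freeness is an open condition, and $\dim(R/(G))_d=\chi_0$ if $G$ is free.

We shall use the theorem of Stanley and Watanabe \cite{St,Wa}: in the ring $\CC[z_1,\ldots,z_s]/(z_1^{e_1},\ldots,z_s^{e_s})$, multiplication by any power of $z_1+\cdots+z_s$ has maximal rank in every degree.

\begin{lem}\label{stanley}
Let the $F_p$ be generic, or let $F_p=u_p^{a_p}$. Then a generic $G_r$ is free, and a generic pair $G_{r-1},G_r$ either is free or generates $R_d$.
\end{lem}

\begin{proof}
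Regular sequences are free, so only the case of a pair with $c=1$ needs proof. Take $F_p=u_p^{a_p}$, $G_r=x^{d-a_r}$ and $G_{r-1}=(x+u_1+\cdots+u_r)^{d-a_{r-1}}$. Multiplication by $G_{r-1}$ from $(R/(G_r))_{a_{r-1}}$ to $(R/(G_r))_d$ is injective or surjective. These are the two alternatives, and both are open conditions.
\end{proof}

For $r=0$, equation \eqref{goal} is the theorem of Hochster and Laksov \cite{HL}. So we assume $r\ge1$, and set
\[b=a_{r-1}\quad(b=1\text{ if }r=1),\qquad\qquad\omega=\sum_{p\le r-2}(a_p-1).\]

\begin{thm}\label{cases}
Question \ref{algebraQ} has a positive answer in the following cases:
\begin{enumerate}
\item[$(i)$] $N$ is sufficiently large with respect to $d$;
\item[$(ii)$] $d\ge C$, and either $c\ge2$ or $\omega\ge C$, where $C$ is a suitable absolute constant;
\item[$(iii)$] $c=1$, $\omega<C$, and $d$ is sufficiently large with respect to $C$.
\end{enumerate}
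\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{cases}]
Cases $(ii)$ and $(iii)$ leave finitely many values of $d$, and for each of them case $(i)$ leaves finitely many tuples $(N,a_1,\ldots,a_r)$. For each such tuple, the left side of \eqref{goal} is zero once $k\ge\dim S_{d-1}$, and then \eqref{goal} holds. So only finitely many tuples $(n,d,a_1,\ldots,a_l)$ remain.
\end{proof}

\begin{rem}
For star configurations of positive dimension, \cite[Theorem 1.2(1)]{CGV} gives an answer only for $d\gg0$. In fact this case belongs to Question \ref{question}. Let $L_1,\ldots,L_l$ be forms of any positive degrees, let $2\le\rho\le l$ and $l-\rho+1<n$, and let $F$ lie in the ideal generated by the products of $\rho$ of the $L_i$ with distinct indices. The forms $L_1,\ldots,L_{l-\rho+2}$ have a common zero in $\PP^n$, and each product contains two of them. So $F=0$ is singular, and $F$ is not generic. The remaining value $\rho=1$ gives complete intersections.
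\end{rem}

\section{Interlude: two lemmas of linear algebra}

The first lemma is standard.

\begin{lem}\label{first}
Let $\Psi_t=\Psi_0+t\Psi_1+\cdots$ be a polynomial family of linear maps, and let $\overline\Psi_1:\ker\Psi_0\to\operatorname{coker}\Psi_0$ be induced by $\Psi_1$. For generic $t$,
\[\operatorname{rk}\Psi_t\ge\operatorname{rk}\Psi_0+\operatorname{rk}\overline\Psi_1.\]
In particular, if $\Psi_0$ has the largest rank in a vector space of linear maps, then every map in that space sends $\ker\Psi_0$ into $\operatorname{im}\Psi_0$.
\end{lem}

\begin{proof}
Choose bases in which $\Psi_0$ is an identity block bordered by zeros. The Schur complement of this block in $\Psi_t$ is $t\overline\Psi_1+O(t^2)$.
\end{proof}

Varying one $G_p$ at a time, we find that for generic $G$ every syzygy $(f_p)$ satisfies
\begin{equation}\label{annihilate}
f_pR_{d-a_p}\subseteq(G)_d\qquad\text{for all }p.
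\end{equation}

The second lemma takes care of the forms $H_j$. It is a dual version of the incidence count in \cite{HL}.

\begin{lem}\label{linear}
Let $Q$ be a graded quotient of $S$, and let $D=\dim Q_d$. Suppose that every subspace $U\subset S_1$ of codimension $s$, $1\le s\le N-1$, satisfies
\begin{equation}\label{hypU}
\dim(Q/UQ)_d+s(N-s)\le sD/N.
\end{equation}
Then $\dim(Q/(H_1,\ldots,H_k))_d=\max\{D-kN,0\}$ for generic $H_j\in S_{d-1}$.
\end{lem}

\begin{proof}
View $\varphi\in Q_d^*$ as a functional on $S_d$, and let $s(\varphi)$ be the rank of the pairing $S_1\times S_{d-1}\to\CC$ that it defines. The left kernel is a subspace $U$ of codimension $s(\varphi)$, and $\varphi\in(Q/UQ)_d^*$. Hence the set of $\varphi$ with $s(\varphi)=s$ has dimension at most $sD/N$; this is also true for $s=0$ and $s=N$.

The condition $\varphi(H_jS_1)=0$ imposes $s(\varphi)$ linear conditions on $H_j$. Counting pairs $(\varphi,(H_j))$, we see that for generic $H_j$ the space of $\varphi$ vanishing on all $H_jS_1$ has dimension at most
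\[\max_{0\le s\le N}s(D/N-k)=\max\{D-kN,0\}.\]
The opposite inequality is clear.
\end{proof}

\section{Bounded degree}

From here to the end of Section 8 we take $F_p=u_p^{a_p}$. A \emph{monomial of $R$} is a monomial that is nonzero in $R$. Leading terms refer to a graded reverse lexicographic order in which $x$ is the smallest variable.

\begin{proof}[Proof of Theorem \ref{cases}$(i)$]
Fix $d$. By Erd\H os and Sachs \cite{ES}, regular graphs of any given degree and girth at least $7$ exist on every sufficiently large even number of vertices. Take one of degree $d(d+1)$ whose vertices are $N$ or $N-1$ of the variables, and choose distinct vertices $v_1,\ldots,v_r$. For each $p$ choose $d+1$ disjoint sets of $d-a_p$ neighbors of $v_p$. Call the products of these sets the \emph{blocks} of $p$, and let $G_p$ be their sum. Blocks have degree at least $2$, and two blocks share at most one variable.

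We show that $G$ is free. Say that a variable $z$ \emph{interferes} with a block $w$ of $p$ if $z$ divides $w$, or if $z$ and a variable of $w$ both divide a block of some $q\ne p$. There is then a non-backtracking walk of length at most $3$ from $v_p$ to $z$ whose first step is to a variable of $w$. As the girth is at least $7$, each variable interferes with at most one block of $p$.

Let $(f_p)$ be a syzygy, and let $\gamma(p,\mu)$ be the coefficient in $f_p$ of a monomial $\mu$ of $R$ of degree $a_p$. Choose a block $w$ of $p$ with which no variable of $\mu$ interferes. Then $\mu w$ is a monomial of $R$, and any block dividing it equals $w$ or divides $\mu$. The coefficient of $\mu w$ in $\sum f_qG_q$ shows that $\gamma(p,\mu)=0$ if no block divides $\mu$. Otherwise, for degree reasons, $\mu$ is a block $w'$ of some $q$ with $a_p=a_q=d/2$, and we get
\[\gamma(p,w')+\gamma(q,w)=0.\]
Two blocks of $q$ involve at most $d$ variables, so one $w$ serves for both. Thus $\gamma(p,w')=c_{pq}$ depends only on $p$ and $q$, and $c_{pq}+c_{qp}=0$. The middle forms are clearly independent, so $G$ is free.

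It remains to check \eqref{hypU} for $Q=R/(G)$, where $D=\chi_0$. The estimates below are for $N\to\infty$ and are uniform in the $a_p$ and $s$. Let $J$ be the ideal generated by the blocks and the squares of the variables, so that $Q$ maps onto $S/J$. There are $O(N)$ blocks, and each variable divides $O(1)$ of them. So each variable divides only $O(N^{d-2})$ squarefree monomials of degree $d$ lying in $J$. In particular $D=(1+o(1))\binom Nd$.

If $s\ge N/2$, put $t=N-s=\dim U$. Every monomial outside $J$ that is divisible by one of the $t$ leading variables of $U$ is the leading monomial of an element of $U\cdot S/J$. Since $\binom sd/\binom Nd\le(s/N)^2\le1-3t/(2N)$,
\[\dim(UQ)_d\ge\binom Nd-\binom sd-O(tN^{d-2})\ge\Big(\frac32-o(1)\Big)\frac{tD}N.\]
This exceeds $tD/N+st$ because $d\ge3$, and \eqref{hypU} follows. If $s<N/2$, then
\[\dim(Q/UQ)_d\le\binom{s+d-1}d\le\Big(\frac12+o(1)\Big)\frac{sD}N,\]
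and \eqref{hypU} follows again. Lemma \ref{linear} now gives \eqref{goal}.
\end{proof}

\section{A monomial model}

Let $G^0$ be the family $G^0_p=(x+u_p)^{d-a_p}$.

\begin{defn}
A monomial $x^\alpha u_1^{i_1}\cdots u_r^{i_r}y^\beta$ of $R$ is \textbf{standard} if $\alpha+2i_p\le d-2$ for all $p$. We write $M$ for the set of standard monomials of degree $d$, and $\nu(\mu)$ for the number of elements of $M$ divisible by $\mu$. The \textbf{excess} is $\varepsilon=|M|-\chi_0$.
\end{defn}

Thus a monomial of $R$ of degree $d$ is standard exactly when its degree in the variables other than $x$ is at least $2\max i_p+2$.

\begin{lem}\label{model}
The leading monomials of the elements of $(G^0)\subset R$ are exactly the nonstandard monomials. Moreover,
\[0\le\varepsilon\le N\binom r2b.\]
\end{lem}

\begin{proof}
The ring $B_p=\CC[x,u_p]/(u_p^{a_p},G^0_p)$ is a monomial complete intersection in $u_p$ and $x+u_p$. Its socle degree is $d-2$, and $B_p/xB_p=\CC[u_p]/(u_p^{a_p})$. By the theorem of Stanley and Watanabe, the powers of $x$ act with maximal rank. So $B_p$ has a Lefschetz decomposition
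\[B_p=\bigoplus_{i=0}^{a_p-1}\CC[x]/(x^{d-1-2i})\cdot w_{p,i},\]
where $w_{p,i}$ has degree $i$ and $w_{p,i}\equiv u_p^i\pmod x$. In particular $x^{d-1-2i}u_p^i$ is the leading monomial of an element of $(G^0)$, and hence so is every nonstandard monomial. On the other hand,
\begin{align*}
R/(G^0)&=(B_1\otimes_{\CC[x]}\cdots\otimes_{\CC[x]}B_r)[y]\\
&=\bigoplus_{i_1,\ldots,i_r}\CC[x,y]/(x^{d-1-2\max i_p})\cdot w_{1,i_1}\cdots w_{r,i_r}.
\end{align*}
The Hilbert function of this ring counts the standard monomials, which proves the first assertion. It also gives $\varepsilon\ge0$.

Let $E_p$ be the set of monomials of $R$ of degree $d$ with $\alpha+2i_p\ge d-1$. Replacing $x^\alpha u_p^i$ by $x^{\alpha-(d-1-2i)}u_p^{a_p-1-i}$ is a bijection from $E_p$ to the monomials of $R$ of degree $a_p$. So $|E_p|=h(a_p)$. If $p<q$, an element of $E_p\cap E_q$ is divisible by $x^{d-1-2i}u_p^iu_q^i$ for some $i<a_p\le b$. This monomial has degree $d-1$, so $|E_p\cap E_q|\le Nb$. Therefore
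\[\varepsilon\le\sum_p|E_p|-\Big|\bigcup_pE_p\Big|\le\sum_{p<q}|E_p\cap E_q|\le N\binom r2b.\qedhere\]
\end{proof}

We record two consequences. First, if $f\in R_e$ has a standard leading monomial $\mu$, then each standard multiple of $\mu$ is the leading monomial of a multiple of $f$. So
\begin{equation}\label{rankf}
\dim\big(fR_{d-e}+(G^0)_d\big)\ge\dim(G^0)_d+\nu(\mu).
\end{equation}
Second, the products $G^0_pG^0_q$, $p\le q$, of middle forms are linearly independent. To see this, look first at the monomials $x^{d-2}u_pu_q$ with $p<q$, and then at the monomials $x^{d-1}u_p$. The same independence therefore holds for generic $G$.

The next proposition is the main tool.

\begin{prop}\label{limit}
Fix $p$, and suppose that $\nu(\mu)>\varepsilon$ for every standard monomial $\mu$ of degree $a_p$. Let $G$ be generic.
\begin{enumerate}
\item[$(i)$] If $a_p<d/2$, then $f_p=0$ for every syzygy $(f_q)$ of $G$.
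\item[$(ii)$] If $a_1=\cdots=a_r=d/2$, then $G$ is free.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e=a_p$. Let $g_e$ and $g_d$ be the generic dimensions of $(G)_e$ and $(G)_d$. Then $g_d\le h(d)-\chi_0=\dim(G^0)_d+\varepsilon$. Let $Y$ be the set of all $G$ for which there are subspaces $V\subseteq R_e$ and $W\subseteq R_d$ with
\[\dim V=g_e+1,\qquad\dim W=g_d,\qquad(G)_d+VR_{d-e}\subseteq W.\]
This set is closed, because Grassmannians are complete.

Suppose that $G^0\in Y$. Then $V\not\subseteq(G^0)_e$. Reducing an element of $V$ modulo $(G^0)$, we obtain a nonzero combination $f$ of standard monomials with $fR_{d-e}\subseteq W$. By \eqref{rankf}, $g_d>\dim(G^0)_d+\varepsilon$, a contradiction. So a generic $G$ is not in $Y$.

Now let $(f_q)$ be a syzygy of a generic $G$. If $f_p\notin(G)_e$, then \eqref{annihilate} shows that $G\in Y$, with $V=(G)_e+\CC f_p$ and $W=(G)_d$. Hence $f_p\in(G)_e$. This space is zero if $e<d/2$, which proves $(i)$. In case $(ii)$ we get $f_p=\sum c_{pq}G_q$ for all $p$. The independence of the products $G_pG_q$ forces $(c_{pq})$ to be skew-symmetric.
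\end{proof}

To apply this we need lower bounds for $\nu(\mu)$. We give one for monomials of small degree and one for monomials of large degree.

\begin{lem}\label{small}
For each positive integer $E$ there is a constant $C$ with the following property. If $d\ge C$, and either $c\ge2$ or $\omega\ge C$, then $\nu(\mu)\ge8N^5b$ for every standard monomial $\mu$ of degree at most $E$.
\end{lem}

\begin{proof}
Consider the following three sets $\mathcal W$ of monomials.
\begin{enumerate}
\item[(a)] The products of $2E+6$ distinct variables that differ from $x,u_{r-1},u_r$ and do not divide $\mu$. There are at least $\binom{N-3-E}{2E+6}$ of them.
\item[(b)] If $c\ge2$, the powers $y_1^j$ with $2E+2\le j\le d/8$.
\item[(c)] If $c=1$, the monomials $(u_{r-2}u_r)^ju_{r-1}^{2E+2}$ with $2E+2\le j\le a_{r-2}/4$.
\end{enumerate}
One of these sets has at least $96(E+1)N^5$ elements. Indeed, (a) does if $N\ge N_1$, for some $N_1$ depending only on $E$. If $N<N_1$ and $C$ is large, then (b) does when $c\ge2$, and (c) does when $c=1$, since then $a_{r-2}>\omega/N_1$.

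For $w$ in this set, $\mu w$ is a monomial of $R$, and $\deg w\le b/2+d/8$ if $C$ is large. The degree of $\mu w$ in the variables other than $x$ is at least $2\max i_p+2$. Multiplication by $(u_{r-1}u_r)^\lambda$ preserves this last property.

If $b\ge12(E+1)$, let $\lambda$ run over the integers in $[0,b/4]$; otherwise take $\lambda=0$. For $\lambda>0$ the exponents of $u_{r-1}$ and $u_r$ in $\mu w(u_{r-1}u_r)^\lambda$ are less than $b$. The total degree is always at most $E+b+d/8\le d$. So multiplying by a power of $x$ gives an element of $M$. These elements are distinct, because the exponent of $u_{r-1}$ determines $\lambda$. There are at least $|\mathcal W|\,b/(12(E+1))\ge8N^5b$ of them.
\end{proof}

\begin{lem}\label{large}
Let $c=1$ and $r\ge3$. Let $\mu=x^\alpha u^i$ be standard of degree $e$, where $16\le e\le d/2$ and $a_1\ge3e/4+2$. Put $\theta=d-\alpha-2\max i_p\ge2$. Then
\[\nu(\mu)\ge\frac b{32}\,\big(\min\{\theta,\lfloor e/8\rfloor\}-1\big)\binom{r-3+\lfloor e/4\rfloor}{r-3}.\]
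\end{lem}

\begin{proof}
List the $u_p$ as $z_1,\ldots,z_r$, so that their exponents in $\mu$ are $e_1\ge\cdots\ge e_r$. Put $I=\sum e_p=e-\alpha$ and
\[\tau_0=\lceil I/2+e/4\rceil,\qquad\tau=\max\{e_1,\tau_0\},\qquad\tau'=\min\{\tau,a_1-1\}.\]
Then $\tau_0\le\tau'\le\tau\le e$. Also $2\tau'-\tau\ge e/4$, since either $\tau'=\tau$ or $\tau'>3e/4$.

Choose an integer $j$ with $2\le j\le\min\{\theta,e/8\}$, and a monomial $w$ in $z_4,\ldots,z_r$ of degree at most $e/4$. We look for integers $t_1,t_2,t_3$ with
\[t_1+t_2+t_3=A:=2\tau+j-I-\deg w,\qquad0\le t_p\le\rho_p,\]
where $\rho_1=\tau-e_1$, $\rho_2=\tau'-e_2$ and $\rho_3=\tau'-e_3$. We have $A,\rho_2,\rho_3\ge e/4$ and
\[\rho_1+\rho_2+\rho_3-A\ge2\tau'-\tau-j\ge e/8.\]
So we can choose $t_1$ with $\lfloor e/8\rfloor\le A-t_1\le\rho_2+\rho_3-\lfloor e/8\rfloor$, and then there are more than $e/8$ choices of $(t_2,t_3)$.

Each $\mu'=\mu wz_1^{t_1}z_2^{t_2}z_3^{t_3}$ is a monomial of $R$. Its degree in the $u_p$ is $2\tau+j$, and their exponents are at most $\tau$. Its total degree is at most $d$, since $d-\alpha-2\tau$ either equals $\theta$ or is at least $e/2-2\ge e/8$.

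Finally multiply $\mu'$ by $(u_{r-1}u_r)^\lambda$, where $\lambda=0$ or $\lambda$ is a positive multiple of $e+1$ with $\lambda\le b-2e$. There are at least $b/(4e)$ such $\lambda$. For $\lambda>0$ the exponents of $u_{r-1}$ and $u_r$ stay below $b$, and the degree is at most $4e+2\lambda\le2b\le d$. So multiplying by a power of $x$ gives an element of $M$. The exponent of $u_r$ determines $\lambda$, and $\mu'$ determines the other choices. Multiplying the numbers of choices gives the bound.
\end{proof}

\section{Base case: three pairs of forms on $\PP^3$}

\begin{prop}\label{base}
There is an absolute constant $C_0\ge4000$ such that a generic $G$ is free whenever $c=1$, $r=3$ and $a_1\ge C_0$.
\end{prop}

\begin{proof}
Here $\varepsilon\le12b$ by Lemma \ref{model}. For a monomial $\mu$ as in Lemma \ref{large} with $e\ge4000$, we get
\begin{equation}\label{twobounds}
\nu(\mu)\ge b/32,\qquad\text{and}\qquad\nu(\mu)>\varepsilon\ \text{ if }\theta\ge386.
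\end{equation}
Note also that $\theta\ge d-2e$ and $\theta\ge e-\max i_p$.

Suppose first that $d-2a_1\ge386$. Then Proposition \ref{limit} shows that $f_1=0$ in every syzygy of a generic $G$. Also $|M|\ge\nu(x^{a_1})>\varepsilon$, so $\chi_0>0$ and $G_2,G_3$ do not generate $R_d$. By Lemma \ref{stanley} this pair is free, and hence so is $G$.

Now suppose that $d-2a_1<386$. Then \eqref{twobounds} applies to the standard monomials of all three degrees $a_p$. Call such a monomial \emph{bad} if $\theta<386$. A bad monomial is a power of some $u_q$ times a monomial of degree at most $385$ in the other three variables. So there are at most $B=9\binom{388}3$ pairs $(p,\mu)$ with $\mu$ bad of degree $a_p$. Take $C_0=32B$. Then $\nu(\mu)\ge B$ for all standard $\mu$ of these degrees.

Let $V_p$ be the span of the standard monomials of degree $a_p$, and let $\mathcal Q$ be the space of quadratic forms in $m$ variables. Define
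\[\Psi_G:V_1\oplus V_2\oplus V_3\oplus\mathcal Q\longrightarrow R_d,\qquad(f_1,f_2,f_3,\phi)\longmapsto\sum f_pG_p+\phi(G),\]
where $\phi$ is evaluated at the middle forms. The source has dimension
\[\sum h(a_p)-m^2+\binom{m+1}2=h(d)-\chi_0.\]
So it suffices to prove that $\Psi_G$ is injective for some $G$.

The image of $\Psi_{G^0}$ is $(G^0)_d$, so its kernel $K$ has dimension $\varepsilon$. We apply Lemma \ref{first} to $\Psi_{G^0+tG'}$. The derivative of $\phi(G^0+tG')$ at $t=0$ lies in $(G^0)$, so we need a family $G'$ for which the map
\begin{equation}\label{derivative}
K\longrightarrow R_d/(G^0)_d,\qquad\xi=(f_1,f_2,f_3,\phi)\longmapsto\sum f_pG'_p
\end{equation}
is injective.

For fixed $\xi\ne0$, let $\rho(\xi)$ be the number of independent linear conditions that the vanishing of \eqref{derivative} imposes on $G'$. Some $f_p$ is nonzero, by the independence of the products of middle forms. By \eqref{rankf}, $\rho(\xi)\ge B$. Moreover $\rho(\xi)\ge\varepsilon$ if no bad monomial occurs in $f_1,f_2,f_3$. So the closed set
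\[\Sigma=\{[\xi]\in\PP(K)\mid\rho(\xi)<\varepsilon\}\]
misses a linear subspace of codimension at most $B$. It follows that $\dim\Sigma\le B-1$.

The points of $\Sigma$ depend on fewer than $B$ parameters, and each imposes at least $B$ conditions on $G'$. The other points of $\PP(K)$ depend on fewer than $\varepsilon$ parameters, and each imposes at least $\varepsilon$ conditions. Hence \eqref{derivative} is injective for generic $G'$.
\end{proof}

\section{Induction step: any number of pairs}

We first check that extra variables do no harm.

\begin{lem}\label{morevars}
Let $d\ge6$ and $P\subseteq\{1,\ldots,r\}$, and let $R'$ be the subring of $R$ generated by $x$ and the $u_p$ with $p\in P$. If a generic family $(G_p)_{p\in P}$ in $R'$ is free, then a generic family $(G_p)_{p\in P}$ in $R$ is free.
\end{lem}

\begin{proof}
Take the $G_p$ generic in $R'$. The ring $R$ is a free $R'$-module on the monomials of $R$ in the remaining variables. So they stay free in $R$, provided that over $R'$ they have no nonzero syzygy $\xi$ of degree $d-j$ with $j>0$.

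For such a $\xi$, the syzygy $x^j\xi$ is trivial, and it is nonzero since $x$ is a nonzerodivisor. So there are $m'\ge2$ middle forms in the family, and they are linearly dependent modulo $x$. But they are generic, and $(R'/xR')_{d/2}$ contains the $m'(m'-1)\ge m'$ distinct monomials $u_p^{d/2-1}u_q$ with $p\ne q$ middle indices. This is a contradiction. We conclude by the openness of freeness.
\end{proof}

\begin{prop}\label{induction}
If $c=1$, $r\ge3$ and $a_1\ge C_0$, then a generic $G$ is free.
\end{prop}

\begin{proof}
We use induction on $r$, starting from Proposition \ref{base}. Let $r\ge4$. By Lemmas \ref{large} and \ref{model}, every standard $\mu$ of degree $a_1$ satisfies
\[\nu(\mu)\ge\frac b{32}\binom{r+997}{r-3}>(r+1)\binom r2b\ge\varepsilon.\]
The middle inequality reads $1001>960$ for $r=4$. When $r$ increases by one, its two sides are multiplied by $1+1000/(r-2)$ and $1+3/(r-1)$, so it persists.

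If $a_1=d/2$, we are done by Proposition \ref{limit}$(ii)$. Otherwise, by Proposition \ref{limit}$(i)$, every syzygy of a generic $G$ is a syzygy of $G_2,\ldots,G_r$. This family is free by induction and Lemma \ref{morevars}.
\end{proof}

We now fix the constant $C$ of Theorem \ref{cases}. It is the constant of Lemma \ref{small} for $E=C_0$, increased if necessary so that $C>2C_0$.

\begin{prop}\label{free}
In case $(ii)$ of Theorem \ref{cases}, a generic $G$ is free, and $|M|\ge8N^5b$.
\end{prop}

\begin{proof}
Since $\varepsilon\le N^3b$, Lemma \ref{small} gives $\nu(\mu)>\varepsilon$ for all standard $\mu$ of degree at most $C_0$. For $\mu=1$ it gives $|M|\ge8N^5b$, and so $\chi_0>0$.

By Proposition \ref{limit}$(i)$, a syzygy of a generic $G$ involves only the $G_p$ with $a_p\ge C_0$. If there are at least three of these, they are free by Proposition \ref{induction} and Lemma \ref{morevars}. If there are at most two, they are free by Lemma \ref{stanley}, because $\chi_0>0$ prevents them from generating $R_d$.
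\end{proof}

\section{Restoring the linear equations}

For a set $T$ of variables, let $M(T)$ be the set of elements of $M$ that involve only variables in $T$.

\begin{lem}\label{switch}
If $d\ge100$ and $|T|=s\ge1$, then
\[|M(T)|\le\frac{s(s+1)}{N(N+1)}\,|M|+2N^3.\]
\end{lem}

\begin{proof}
Remove from $M$ the powers $y_j^d$ and the multiples of $x^{d-3}$, and call the result $M^*$. We have removed at most $2N^3$ monomials. Every element of $M^*$ involves at least two variables. It suffices to prove that
\begin{equation}\label{step}
|M^*(T\cup\{v\})|\ge(1+2/s)\,|M^*(T)|\qquad\text{for }v\notin T,
\end{equation}
since we can then add the missing variables one at a time.

Suppose that $v\ne x$. If $w\in M^*(T)$ and $z$ is a variable dividing $w$, then $wv/z\in M^*$. Each $w$ gives at least two monomials in this way, and each monomial comes from at most $s$ elements $w$. This proves \eqref{step}.

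Suppose that $v=x$. Call $w\in M^*(T)$ \emph{tight} if some $u_p$ has exponent $d/2-1$ in $w$. The same argument applies to the $w$ that are not tight, and produces monomials in which $x$ has exponent $1$.

For a tight $w$, let $z_1$ be a variable $u_p$ with exponent $d/2-1$. Let $z_2$ be another $u_q$ with exponent at least $d/2-6$ if there is one, and let $z_2=z_1$ otherwise. There cannot be a third variable with so large an exponent. Hence the six monomials
\[w\,\big(x^2/(z_1z_2)\big)^j,\qquad1\le j\le6,\]
lie in $M^*$. In each of them $z_1$ and $z_2$ have exponent greater than $d/3$, and at most two variables can have this property. So each monomial comes from at most three tight $w$. Thus $M^*(T\cup\{x\})$ has at least twice as many elements divisible by $x^2$ as there are tight $w$. Again \eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}$(ii)$]
Let $G$ be generic and $Q=R/(G)$. By Proposition \ref{free}, $\dim Q_d=\chi_0=|M|-\varepsilon$. We verify \eqref{hypU}.

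Let $U\subset S_1$ have codimension $s$, and let $T$ consist of the $s$ variables that are not leading variables of elements of $U$. By Lemma \ref{model}, $\dim(R/(G^0,U))_d\le|M(T)|$. The maximum over $U$ of $\dim(R/(G,U))_d$ is upper semicontinuous in $G$, since the Grassmannian is complete. So Lemma \ref{switch} gives, for every $U$ of codimension $s\le N-1$,
\[\dim(Q/UQ)_d+s(N-s)\le\frac sN\Big(|M|-\frac{|M|}{N+1}+3N^4\Big).\]
Now $|M|/(N+1)\ge4N^4b\ge\varepsilon+3N^4$, so the right side is at most $s\chi_0/N$. Lemma \ref{linear} completes the proof.
\end{proof}

\section{Points on a surface of bounded degree}

It remains to treat $c=1$ and $\omega<C$. Here $N\le C+2$, and $a_p\le C$ for $p\le r-2$. This case contains infinitely many tuples with $\chi_0\le0$, so we cannot expect $G$ to be free. In this section the $F_p$ are generic, and $O(1)$ denotes a quantity bounded in terms of $C$.

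The $F_p$ define a reduced set $Z$ of $\delta=a_1\cdots a_r$ points, and we view each $R_t$ as a space of functions on $Z$. Put $\sigma=\sum(a_p-1)$. The symmetry of the $h$-vector gives
\[h(t)+h(\sigma-1-t)=\delta.\]
The set $Z$ is a general hyperplane section of a Veronese embedding of an irreducible curve. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, any $j$ of its points impose $\min\{j,h(t)\}$ conditions on $R_t$. Hence the zero set $Z_f\subset Z$ of a nonzero $f\in R_e$ has fewer than $h(e)$ points, and $R_e$ restricts onto the space of functions on $Z_f$.

\begin{proof}[Proof of Theorem \ref{cases}$(iii)$]
We add the generators one at a time, beginning with $G_r$ and, if $r\ge2$, with $G_{r-1}$. These are covered by Lemma \ref{stanley}. Each later generator $L$, which is a $G_p$ or an $H_j$, has degree $d-e$ with $e\le C<d/2$. Let $W'\subseteq R_d$ be the part generated before $L$ is added, and let $W=W'+LR_e$. It suffices to show that each map $L:R_e\to R_d/W'$ has maximal rank. If $f\ne0$ is in its kernel, Lemma \ref{first} gives
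\begin{equation}\label{last}
fR_{d-e}\subseteq W.
\end{equation}

Suppose first that $d\ge\sigma+C$. Then $R_{d-e}$ and $R_d$ consist of all functions on $Z$. By \eqref{last}, $W$ contains every function that vanishes on $Z_f$. Since $L$ has no zero on $Z$, the space $LR_e$ restricts onto the functions on $Z_f$. So $W=R_d$, and the map has maximal rank.

Now suppose that $d<\sigma+C$. As $d$ is large, $r\ge2$. From $\sigma=a_r+b+\omega-2$ we get $b>d/2-2C$ and $\sigma-d<C$. For every nonzero $f\in R_e$ with $e\le C$,
\begin{equation}\label{bounded}
\dim(R/(f))_d\le\delta-h(d-e)+|Z_f|\le h(\sigma-1-d+e)+h(e)=O(1).
\end{equation}

Let $A=R/(G_r)$, with Hilbert function $h_A$. This is an artinian complete intersection of socle degree $d+b+\omega-3$, so $h_A(d)=h_A(b+\omega-3)$. By Lemma \ref{stanley},
\[\dim(R/(G_{r-1},G_r))_d=\max\{h_A(b+\omega-3)-h_A(b),\,0\}.\]
Let $h'$ be the Hilbert function of $S/(F_1,\ldots,F_{r-2})$. This ring is Cohen--Macaulay of dimension $3$, so $h'(t+1)-h'(t)\ge t+2$. The other three equations of $A$ have degree at least $b$, so $h_A(t)=h'(t)-O(1)$ for $t\le b+C$.

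If $\omega\le3$, it follows for large $d$ that $G_{r-1}$ and $G_r$ already generate $R_d$, and \eqref{goal} holds. If $\omega>3$, they generate a subspace of codimension at least $b-O(1)$. Adding $G_{r-2},\ldots,G_1$ lowers this codimension by $O(1)$. For large $d$, therefore, \eqref{last} is incompatible with \eqref{bounded} at each of these steps. So $G$ is free, and $\chi_0\ge b-O(1)$.

Finally, let $Q=R/(G)$. By \eqref{bounded} with $e=1$, the left side of \eqref{hypU} is $O(1)$, while its right side is at least $\chi_0/N$. So Lemma \ref{linear} applies for large $d$ and gives \eqref{goal}.
\end{proof}

This completes the proof of Theorem \ref{cases}, and with it the proof of Theorem \ref{main}.

\end{document}
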